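\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\cD{{\mathcal D}}
\newcommand\cL{{\mathcal L}}
\newcommand\cW{{\mathcal W}}
\newcommand\cB{{\mathcal B}}
\newcommand\cX{{\mathcal X}}
\newcommand\av[1]{\langle #1\rangle}
\newcommand\Dp{\Delta^{(p)}}
\newcommand\Tp{\mathrm{(T}_p\mathrm{)}}
\newcommand\Hp{\mathrm{(H}_p\mathrm{)}}

\begin{document}

\title[End-point regularity of the Dirichlet problem]{End-point regularity of the Dirichlet problem on Lipschitz domains -- A necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
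\keywords{Dirichlet problem, Lipschitz domain, end-point regularity, Carleson condition, harmonic measure}
\subjclass{35B65, 35J25, 42B37, 46E35}

\begin{abstract}
We determine all bounded Lipschitz domains in $\R^n$ on which the Laplacian from $H^{3/2}\cap H^1_0$ to $H^{-1/2}$ has closed range. On these domains it is an isomorphism, and they are characterized by an inequality of Carleson type for the oscillation of the slope of the boundary. More generally, we characterize the isomorphism property in $W^{1+1/p,p}$ for every $1<p<\infty$. As a consequence, the critical modulus of continuity of the normal is $|\log t|^{-1/2}$ for $p\le2$ and $|\log t|^{-1+1/p}$ for $p\ge2$.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Motivation and main results}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain with boundary $\Gamma$. For $0\le t<\frac12$ the Laplacian is an isomorphism from $H^{1+t}\cap H^1_0(\Omega)$ onto $H^{t-1}(\Omega)$, see Jerison and Kenig \cite{JK95}. The behavior of the limiting operator
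\begin{equation}\label{E:op2}
 \Delta:\quad H^{\frac32}(\Omega)\cap H^1_0(\Omega)\to H^{-\frac12}(\Omega)
\end{equation}
depends on the domain. Three kinds of results are relevant here.
\smallskip

\emph{(a) Smooth, polygonal and convex domains.} Here \eqref{E:op2} is an isomorphism. For Lipschitz polygons this follows from the theory of corner singularities \cite{Gr,Dauge}. For smooth or convex domains it follows by interpolation from $H^2$ regularity \cite{Kad}.
\smallskip

\emph{(b) Counterexamples.} Jerison and Kenig \cite{JK95}, using an example of G.~David, showed that \eqref{E:op2} need not be onto, even on a $C^1$ domain. In \cite{JK26} they refute the contrary claims of Amrouche and Moussaoui (see \cite{AM}). Costabel and Dauge \cite{CD} prove by elementary scaling arguments that there are plane Lipschitz and $C^1$ domains, with saw-shaped boundaries, on which the range is not closed. Other failures at or beyond the exponent $\frac32$ are found in \cite{Co,LY}.
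\smallskip

\emph{(c) Multiplier conditions.} Maz'ya and Shaposhnikova \cite{MS} obtain higher regularity when the gradient of the boundary graph is a Sobolev multiplier of small norm. To our knowledge their theory does not cover the present case, in which the traces have smoothness exactly $1$.
\smallskip

This paper decides, for every Lipschitz domain, whether it behaves as in (a) or as in (b).

Set $d=n-1$. A \emph{chart} consists of coordinates $(x,y)\in\R^d\times\R$, obtained by a rigid motion and a dilation, and of a Lipschitz function $\phi:\R^d\to\R$ such that
\[
 \Omega\cap Z=\{y>\phi(x)\}\cap Z,\qquad Z=\{x\in(-1,2)^d,\ |y-\phi(x)|<2\}.
\]
An \emph{atlas} is a finite family of charts whose graphs over $(0,1)^d$ cover $\Gamma$. Let $\cD$ be the set of dyadic subcubes of $Q_0=[0,1)^d$, and let $\av{u}_Q$ be the mean of $u$ over $Q$. The mean square oscillation of the slope is
\[
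 E(Q)=\frac1{|Q|}\int_Q|\nabla\phi-\av{\nabla\phi}_Q|^2\,dx .
\]

\begin{theorem}\label{T:2}
For a bounded Lipschitz domain $\Omega\subset\R^n$ the following are equivalent.

{\rm(i)} The operator \eqref{E:op2} has closed range.

{\rm(ii)} The operator \eqref{E:op2} is an isomorphism.

{\rm(iii)} In every chart there is a constant $C$ such that
\begin{equation}\label{E:T2}
 \sum_{Q\in\cD,\;Q\subset R}E(Q)^2\,|Q|\le C\,E(R)\,|R|\qquad\text{for all }R\in\cD .
\end{equation}

{\rm(iv)} Condition \eqref{E:T2} holds in the charts of one atlas.
\end{theorem}

If a dyadic interval carries $N$ congruent teeth of a fixed shape, then $E$ is of order $1$ on about $\log N$ generations of its subintervals. The constant in \eqref{E:T2} is then at least $c\log N$. This is how the saws of \cite{JK95,CD} violate the criterion.

Theorem \ref{T:2} is a special case of a result for all $1<p<\infty$. Put $s=1+\frac1p$ and $p'=\frac p{p-1}$, and consider in the Sobolev--Slobodetsky scale
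\[
 \Dp:\quad W^{s,p}(\Omega)\cap W^{1,p}_0(\Omega)\to W^{s-2,p}(\Omega),\qquad w\mapsto\Delta w .
\]
The target consists of the restrictions to $\Omega$ of $B^{s-2}_{p,p}(\R^n)$. Equivalently, it is the dual of the closure of $C_0^\infty(\Omega)$ in $W^{1/p',p'}(\R^n)$. In a chart we define
\[
 b_Q=\Big(2^{-d}\sum_{Q'}|\av{\nabla\phi}_{Q'}-\av{\nabla\phi}_Q|^p\Big)^{1/p},\qquad
 E_p(R)=\frac1{|R|}\sum_{Q\subset R}b_Q^p\,|Q|,
\]
where $Q'$ runs over the $2^d$ children of $Q$. By orthogonality $E_2=E$. The geometric condition is
\begin{equation}\tag{T$_p$}
 E_p(Q_0)<\infty\quad\text{and}\quad\sum_{Q\subset R}E_p(Q)^{p'}|Q|\le C\,E_p(R)\,|R|\quad\text{for all }R\in\cD .
\end{equation}
For $p>2$, re-entrant corners are a second obstruction, which is seen by the harmonic measure $\omega^X$. With $\sigma$ the surface measure and $\delta$ the distance to $\Gamma$, the relevant condition is
\begin{equation}\tag{H$_p$}
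 \|d\omega^X/d\sigma\|_{L^p(\Gamma)}\le C\,\delta(X)^{-d/p'}\quad\text{for all }X\in\Omega .
\end{equation}
This is the classical reverse H\"older condition. It \emph{always holds if $p\le2$ or if $\Omega$ is $C^1$}, see Section \ref{SS:facts}.

\begin{theorem}\label{T:p}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain and $1<p<\infty$. The following are equivalent.

{\rm(i)} $\Dp$ is an isomorphism.

{\rm(ii)} $\Hp$ holds, and $\Tp$ holds in every chart.

{\rm(iii)} $\Hp$ holds, and $\Tp$ holds in the charts of one atlas.

\noindent Moreover, under $\Hp$ the range of $\Dp$ is dense. Hence it is not closed if $\Hp$ holds and $\Tp$ fails in some chart.
\end{theorem}

No smallness is required of the Lipschitz constant or of the constant in $\Tp$. When $\Hp$ fails, the range may be closed and proper, as on polygons. We do not characterize closedness in that case.

\subsection{Explicit classes of Lipschitz domains}

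Condition $\Tp$ is insensitive to corners and edges.

\begin{proposition}\label{P:BV}
Suppose that $\nabla^2\phi$ is a measure whose total variation on each $Q\in\cD$ is at most $C|Q|^{(d-1)/d}$. Then $\Tp$ holds for all $p$. This applies to Lipschitz polyhedra and to convex domains.
\end{proposition}

Among $C^1$ domains the criterion gives an exact threshold. A \emph{modulus} is a continuous, concave, nondecreasing function $\varpi\not\equiv0$ on $[0,\infty)$ with $\varpi(0)=0$. A domain is $C^{1,\varpi}$ if it has an atlas in which the gradients $\nabla\phi$ have modulus of continuity $O(\varpi)$.

\begin{theorem}\label{T:mod}
Let $n\ge2$, $1<p<\infty$ and $\beta=\max(\frac12,\frac1{p'})$. The operator $\Dp$ is an isomorphism on every bounded $C^{1,\varpi}$ domain in $\R^n$ if and only if
\begin{equation}\label{E:mod}
 \varpi(t)=O\big(|\log t|^{-\beta}\big)\quad\text{as }t\to0 .
\end{equation}
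If \eqref{E:mod} fails, then for a residual set of functions $\phi\in C^{1,\varpi}(\R^d)$ the range of $\Dp$ is not closed on any bounded $C^1$ domain that has $\phi$ as a chart function.
\end{theorem}

Thus $H^{3/2}$ regularity holds well below the Dini class, and even when $\int_0\varpi(t)^2\,dt/t$ diverges logarithmically.

\subsection{Sketch of proofs and plan of the paper}

Section \ref{S:w} replaces the fractional norms by weighted norms, which are local. As in David's example, the difficulty lies in the term $\partial_yv\,\nabla\phi$ of the gradient of a trace $v(x,\phi(x))$. In Section \ref{S:dy} we estimate this term by computing fluxes through boxes, and we recall that $\Tp$ expresses a Hardy inequality on the tree $\cD$.

Both directions of Theorem \ref{T:p} rest on one gain. A sum of $M$ consecutive martingale differences, or of $M$ Littlewood--Paley pieces, is smaller by a power of $M$ than H\"older's inequality predicts. In Section \ref{S:nec} this gain is applied to the fluxes of solutions and gives the necessity of $\Tp$ and $\Hp$. In Section \ref{S:suf} it produces almost harmonic extensions and gives sufficiency. Section \ref{S:end} completes the proofs.

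Throughout, we put
\[
 \tau=\max(0,\tfrac12-\tfrac1p),\qquad \kappa=\tfrac1{p'}-\tau>0 .
\]
The gain comes from the elementary inequality
\begin{equation}\label{E:l2lp}
 \Big(\sum_{i=1}^M|c_i|^2\Big)^{1/2}\le M^\tau\Big(\sum_{i=1}^M|c_i|^p\Big)^{1/p}.
\end{equation}
Constants $C$ may depend on $\Omega$, $p$, the charts and fixed cut-off functions, but not on the integers $M$ and $N$. The dilation factor of a chart only affects constants and is omitted.

\section{Weighted spaces}\label{S:w}

\subsection{Layers and cut-off functions}

Let $\rho\in C^\infty(\Omega)$ be a regularized distance \cite[Ch.~VI]{St}: $\rho\approx\delta$ and $|\nabla^l\rho|\le C_l\delta^{1-l}$. We normalize it by $\rho\le1$ and set, for $i\ge0$,
\[
 \Lambda_i=\{2^{-i-1}<\rho\le2^{-i}\},\qquad
 |u|_i=\Big(\int_{\Lambda_i}|u|^p\,\frac{dY}{\delta}\Big)^{1/p},\qquad
 [w]_i=|\nabla w|_i+|w/\delta|_i .
\]
For $w\in W^{1,p}_0(\Omega)$, integration along vertical lines in the charts gives
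\begin{equation}\label{E:strip}
 \|w\|_{L^p(\delta<t)}\le Ct\,\|\nabla w\|_{L^p(\delta<Ct)},\qquad\text{hence}\qquad
 \sup_i\,[w]_i\le C\sup_i|\nabla w|_i .
\end{equation}
Define the Banach spaces $\cL$ and $\cW$ by the norms
\[
 \|F\|_\cL=\|\delta^{1/p'}F\|_{L^p(\Omega)}=\Big(\sum_i|\delta F|_i^p\Big)^{1/p},\qquad
 \|v\|_\cW=\|v\|_{W^{1,p}(\Omega)}+\|\nabla^2v\|_\cL ,
\]
and let $\cW_0=\cW\cap W^{1,p}_0(\Omega)$. The space $C^\infty(\overline\Omega)$ is dense in $\cW$: localize to a chart, translate vertically, and mollify. The translations $F\mapsto F(x,y+t)$, $t>0$, are contractions for the weight $(y-\phi(x))^{p-1}$, so this procedure converges.

Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For integers $k$ and $M\ge1$ set
\[
 \chi_{k,M}=\chi\big((\log_2\tfrac1\rho-k)/M\big).
\]
This function is $0$ on $\Lambda_i$ for $i<k$ and $1$ on $\Lambda_i$ for $i\ge k+M$. It satisfies $\delta|\nabla\chi_{k,M}|+\delta^2|\nabla^2\chi_{k,M}|\le C/M$. Summing over the $M$ intermediate layers, we get
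\begin{equation}\label{E:comm}
 \|\Delta(\chi_{k,M}w)-\chi_{k,M}\Delta w\|_\cL\le CM^{-1/p'}\max_{k\le i<k+M}[w]_i .
\end{equation}

\subsection{Classical facts}\label{SS:facts}

We use the following results on bounded Lipschitz domains. A general reference is \cite{Ke}.
\smallskip

(F1) If $z\in H^1_0(\Omega)$ and $\Delta z\in C_0^\infty(\Omega)$, then $|z|+\delta|\nabla z|\le C_z\delta^\alpha$ for some $\alpha>0$. The Green function satisfies
\[
 G(X,Y)\le C\delta(Y)^{2-n}\,\omega^X\big(B(Y,4\delta(Y))\big)\qquad\text{if }|X-Y|\ge\delta(Y).
\]

(F2) Near $\Gamma$, the gradient of $G(X,\cdot)$ has a nontangential maximal function in $L^2(\Gamma)$ and nontangential limits a.e. The measure $\omega^X$ is absolutely continuous, and its density is the inner normal derivative of $G(X,\cdot)$ \cite{Da77,Ke}.
\smallskip

(F3) Condition $\Hp$ is equivalent to the reverse H\"older inequality of exponent $p$ for harmonic measure, and to the solvability of the Dirichlet problem with data in $L^{p'}(\Gamma)$ and nontangential maximal estimates \cite{Ke}. It holds for $p\le2$ \cite{Da77,Da79}, and for all $p$ if $\Omega$ is $C^1$ \cite{Da79,FJR}.
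\smallskip

(F4) Under $\Hp$ the $L^p$ regularity problem is solvable. That is, if $U$ is harmonic with Lipschitz boundary values $f$, the nontangential maximal function of $\nabla U$ is bounded in $L^p(\Gamma)$ by $C\|f\|_{W^{1,p}(\Gamma)}$. In particular
\begin{equation}\label{E:reg}
 \sup_i|\nabla U|_i\le C\|f\|_{W^{1,p}(\Gamma)} .
\end{equation}
For $p=2$ see \cite{JK81,Ve,MT}. The general case follows from Shen's theorem \cite{Sh}: if the $L^{p'}$ Dirichlet problem is solvable, and the regularity problem is solvable for some exponent, then the latter is solvable for the exponent $p$. See also \cite{KS}.

\subsection{Reformulation of the problem}

The next lemma collects standard relations between the two scales of spaces; compare \cite[\S4]{JK95}.

\begin{lemma}\label{L:dict}
{\rm(a)} $\cW\subset W^{s,p}(\Omega)$ and $\cL\subset W^{s-2,p}(\Omega)$, with continuous embeddings.

{\rm(b)} If $v\in W^{s,p}(\Omega)$ and $\Delta v\in\cL$, then $\|v\|_\cW\le C(\|v\|_{W^{s,p}}+\|\Delta v\|_\cL)$.

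{\rm(c)} For each $v\in W^{s,p}(\Omega)$ there is $\tilde v\in\cW$ with $v-\tilde v\in W^{1,p}_0(\Omega)$.

{\rm(d)} Each $F\in W^{s-2,p}(\Omega)$ equals $\Delta v$ for some $v$ with $\|v\|_{W^{s,p}}\le C\|F\|_{W^{s-2,p}}$.
\end{lemma}

\begin{proof}
(a) Let $u$ be a first derivative of an element of $\cW$, localized to a chart. Put $u_t=u(x,y+t)$ and take norms on the epigraph of $\phi$. Since $\|u-u_t\|_p\le\int_0^t\|\nabla u_r\|_p\,dr$, Hardy's inequality gives
\[
 \int_0^\infty\big(\|u-u_t\|_p+t\|\nabla u_t\|_p\big)^p\,\frac{dt}{t^2}\le C\int_0^\infty t^{p-2}\|\nabla u_t\|_p^p\,dt\le C\|\nabla u\|_\cL^p .
\]
Hence $u\in(L^p,W^{1,p})_{1/p,p}=W^{1/p,p}$. The second embedding is dual to the inequality
\[
 \int_\Omega\frac{|\psi|^{p'}}{\delta}\le C\int_\Omega\int_{\R^n\setminus\Omega}\frac{|\psi(X)|^{p'}}{|X-Y|^{n+1}}\,dY\,dX\le C\|\psi\|^{p'}_{W^{1/p',p'}(\R^n)},\qquad\psi\in C_0^\infty(\Omega).
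\]

(b) Cover $\Omega$ by Whitney balls $B$, of radius $r_B\approx\delta$ on $2B$, such that the balls $2B$ have bounded overlap. Let $\varepsilon_B$ be the $W^{1/p,p}(2B)$ seminorm of $\nabla v$, so that $\sum\varepsilon_B^p\le C\|v\|^p_{W^{s,p}}$. Let $P_B$ be the affine function with the same mean and mean gradient on $2B$ as $v$. Then
\begin{equation}\label{E:aff}
 r_B^{-1}\|v-P_B\|_{L^p(2B)}+\|\nabla(v-P_B)\|_{L^p(2B)}\le Cr_B^{1/p}\varepsilon_B .
\end{equation}
The interior $W^{2,p}$ estimate for $v-P_B$ gives
\[
 r_B^{1/p'}\|\nabla^2v\|_{L^p(B)}\le C\big(r_B^{1/p'}\|\Delta v\|_{L^p(2B)}+\varepsilon_B\big).
\]
It remains to sum the $p$-th powers.

(c) Take a Whitney partition of unity $(\eta_B)$ and set $\tilde v=\sum\eta_BP_B$. By \eqref{E:aff}, the series $v-\tilde v=\sum\eta_B(v-P_B)$ converges in $W^{1,p}_0$. On $B$ we have $\nabla^2\tilde v=\sum\nabla^2(\eta_{B'}(P_{B'}-P_B))$, the sum being over the balls $B'$ that meet $B$. Using \eqref{E:aff} on $2B\cap2B'$, we find $r_B^{1/p'}\|\nabla^2\tilde v\|_{L^p(B)}\le C\sum\varepsilon_{B'}$. So $\tilde v\in\cW$.

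(d) Take the Newtonian potential of a compactly supported extension of $F$.
\end{proof}

\begin{lemma}\label{L:uniq}
If $w\in W^{s,p}\cap W^{1,p}_0(\Omega)$ and $\Delta w=F\in C_0^\infty(\Omega)$, then $w$ is the variational solution. In particular $w\in C^\infty(\Omega)\cap C(\overline\Omega)$, and $w=0$ on $\Gamma$.
\end{lemma}

\begin{proof}
Let $z\in H^1_0$ solve $\Delta z=\psi\in C_0^\infty(\Omega)$. Test the equation for $w$ with $(1-\chi_{k,1})z$ and put $t=2^{-k}$. By (F1), for large $k$,
\[
 \Big|\int w\psi-\int Fz\Big|\le Ct^{\alpha-2}\int_{\delta<Ct}|w| .
\]
For $0<\theta<\frac1p$, the fractional Hardy inequality \cite[Thm.~1.4.4.4]{Gr} gives $\delta^{-\theta}\nabla w\in L^p$. By \eqref{E:strip} and H\"older's inequality, the right side is then $O(t^{\alpha+\theta-1/p})$. It tends to $0$ if $\theta$ is close to $\frac1p$. Thus $\int w\psi=\int Fz$ for all $\psi$, and this identity characterizes the variational solution.
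\end{proof}

\begin{proposition}\label{P:red}
$\Dp$ is injective. It is an isomorphism if and only if
\begin{equation}\label{E:wiso}
 \Delta:\ \cW_0\to\cL\quad\text{is onto},
\end{equation}
and then the operator in \eqref{E:wiso} is an isomorphism too. Under $\Hp$, the range of $\Dp$ is dense.
\end{proposition}

\begin{proof}
Injectivity follows from Lemma \ref{L:uniq}. If $\Dp$ is onto, parts (a) and (b) of Lemma \ref{L:dict} give \eqref{E:wiso}. Conversely, assume \eqref{E:wiso}. Given $F\in W^{s-2,p}$, take $v$ as in (d), $\tilde v$ as in (c), and $w\in\cW_0$ with $\Delta w=\Delta\tilde v$. Then $\Dp(v-\tilde v+w)=F$. The inverses are bounded by the open mapping theorem.

Now assume $\Hp$, and let $w$ be the variational solution for $F\in C_0^\infty(\Omega)$. It is the difference of the Newtonian potential of $F$ and a harmonic function with Lipschitz boundary values. So $\sup_i[w]_i<\infty$ by \eqref{E:reg} and \eqref{E:strip}. For fixed large $k$, \eqref{E:comm} shows that the Laplacians of the functions $(1-\chi_{k,M})w\in C_0^\infty(\Omega)$ tend to $F$ in $\cL$ as $M\to\infty$. Finally, $C_0^\infty(\Omega)$ is dense in $W^{s-2,p}(\Omega)$, because this space is the dual of a reflexive space of functions on $\Omega$.
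\end{proof}

\section{Dyadic estimates in a chart}\label{S:dy}

\subsection{A Hardy inequality on the tree}

Fix a chart. Let $\cD_k$ be the set of cubes in $\cD$ of side $\ell(Q)=2^{-k}$. For a scalar or vector family $g=(g_Q)_{Q\in\cD}$ write $g^{(k)}=\sum_{Q\in\cD_k}g_Q\mathbf 1_Q$ and
\[
 \|g\|_*^p=\sum_Q|g_Q|^p|Q|=\sum_k\|g^{(k)}\|_p^p .
\]
Products of families are taken cube by cube. Define
\[
 (Dg)_Q=\Big(2^{-d}\sum_{Q'}|g_{Q'}-g_Q|^p\Big)^{1/p},\qquad (Ig)_Q=\sum_{R\supseteq Q}g_R .
\]
Then $\|Dg\|_*\le2\|g\|_*$. The family $b=D\av{\nabla\phi}$ is bounded.

The following equivalence is due to Arcozzi, Rochberg and Sawyer \cite{ARS}. We recall the short proof.

\begin{lemma}\label{L:tree}
$\Tp$ holds if and only if there is a constant $K$ such that
\begin{equation}\label{E:hardy}
 \|b\,Ia\|_*\le K\|a\|_*\qquad\text{for all families }a .
\end{equation}
In that case $\|bg\|_*\le CK(|g_{Q_0}|+\|Dg\|_*)$ for all $g$.
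\end{lemma}

\begin{proof}
Both conditions imply $E_p(Q_0)<\infty$; for \eqref{E:hardy}, take $a$ supported on the single cube $Q_0$. Give $\cD$ the finite measure $\mu_Q=b_Q^p|Q|$. The set $S(R)$ of subcubes of $R$ has measure $E_p(R)|R|$. By duality, \eqref{E:hardy} is equivalent to
\[
 \sum_RE_p(R)^{p'}|R|\,\Big|\frac1{\mu(S(R))}\int_{S(R)}\psi\,d\mu\Big|^{p'}\le K^{p'}\int|\psi|^{p'}d\mu ,
\]
where terms with $\mu(S(R))=0$ are omitted. Taking $\psi=\mathbf 1_{S(R)}$ gives $\Tp$. Conversely, $\Tp$ is the hypothesis of the dyadic Carleson embedding theorem for the nested sets $S(R)$, and the displayed inequality is its conclusion. The last assertion follows from $|g|\le|g_{Q_0}|+2^{d/p}I(Dg)$.
\end{proof}

\subsection{Martingales}

A family $m$ is a \emph{martingale} if $m_Q=2^{-d}\sum_{Q'}m_{Q'}$ for all $Q$. Put $m^{(k)}=0$ for $k<0$. Burkholder's square function inequality \cite{Bu} and \eqref{E:l2lp} give
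\begin{equation}\label{E:burk}
 \|m^{(k)}-m^{(k-M)}\|_p\le CM^\tau\Big(\sum_{k-M<i\le k}\|m^{(i)}-m^{(i-1)}\|_p^p\Big)^{1/p}.
\end{equation}

\begin{lemma}\label{L:mart}
Let $m$ be a martingale with $A=|m_{Q_0}|+\|Dm\|_*<\infty$, and let $M\ge1$. Then $m=I\tilde a+r$ with
\[
 \|\tilde a\|_*\le CM^{-\kappa}A,\qquad\|r\|_*\le MA .
\]
\end{lemma}

\begin{proof}
Set $\tilde a^{(k)}=\frac1M(m^{(k)}-m^{(k-M)})$. Summing the $p$-th powers of \eqref{E:burk} over $k$ gives $\|\tilde a\|_*\le CM^{-1+\tau+1/p}A=CM^{-\kappa}A$. By telescoping, $(I\tilde a)^{(k)}=\frac1M\sum_{j=0}^{M-1}m^{(k-j)}$. So $r^{(k)}$ is a combination of the $M$ differences $m^{(k-j)}-m^{(k-j-1)}$, $0\le j<M$, with coefficients in $[0,1]$. The triangle inequality gives the bound for $r$.
\end{proof}

\subsection{Fluxes}

For $Q\in\cD$ let $\Gamma_Q$ be the graph of $\phi$ over $Q$, and put
\[
 T(Q)=\{x\in Q,\ 0<y-\phi(x)<\ell(Q)\},\qquad W(Q)=T(Q)\cap\{y-\phi(x)>\tfrac12\ell(Q)\}.
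\]
The set $\Sigma(Q)=\partial T(Q)\setminus\Gamma$ consists of the top and the lateral faces of the box $T(Q)$. For a vector field $V$, let $V_Q$ be its mean over $W(Q)$. With $\nu$ the outer normal of $T(Q)$, let
\[
 \Phi_Q(V)=\frac1{|Q|}\int_{\Sigma(Q)}V\cdot\nu .
\]

\begin{lemma}\label{L:flux}
Let $V\in C^1(\Omega;\R^n)$ with $\nabla V\in\cL$. Then $V$ is integrable on each $\Sigma(Q)$, and
\[
 \Phi_Q(V)=V_Q\cdot(-\av{\nabla\phi}_Q,1)+r_Q,\qquad\|r\|_*+\|D(V_Q)_{Q\in\cD}\|_*\le C\|\nabla V\|_\cL .
\]
\end{lemma}

\begin{proof}
Let $W^+(Q)=T(Q)\cap\{y-\phi(x)>\frac14\ell(Q)\}$, and let $e_Q$ be $\ell(Q)$ times the $L^p$ mean of $|\nabla V|$ over $W^+(Q)$. Since $\delta\approx\ell(Q)$ there, $\|e\|_*\le C\|\nabla V\|_\cL$. The sets $W(Q)$ and $W^+(Q)$ are uniformly bi-Lipschitz images of boxes. The Poincar\'e and trace inequalities therefore give
\[
 |V_{Q'}-V_Q|\le Ce_Q,\qquad\int_{\partial W(Q)}|V-V_Q|\le Ce_Q|Q| .
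\]
The first bound is the estimate of $D(V_Q)$.

Let $\cB(Q)$ be the set of dyadic $P\subset Q$ whose closure meets $\partial Q$. Its cubes of side $2^{-j}\ell(Q)$ have total volume at most $C2^{-j}|Q|$. The sets $\partial W(P)$, $P\in\cB(Q)$, cover $\Sigma(Q)$. If $P\in\cB(Q)$ and $P\subset R\subset Q$, then $R\in\cB(Q)$ and $P\in\cB(R)$. Hence
\[
 \int_{\Sigma(Q)}|V-V_Q|\le C\sum_{P\in\cB(Q)}|P|\sum_{P\subset R\subset Q}e_R\le C\sum_{R\in\cB(Q)}e_R|R| .
\]
By the divergence theorem, $\Phi_Q(c)=c\cdot(-\av{\nabla\phi}_Q,1)$ for a constant vector $c$. So $r_Q=\Phi_Q(V-V_Q)$, and H\"older's inequality yields
\[
 |r_Q|\le C\sum_{j\ge0}2^{-j/p'}\Big(\frac1{|Q|}\sum_{R\subset Q,\ \ell(R)=2^{-j}\ell(Q)}e_R^p|R|\Big)^{1/p}.
\]
For each $j$, the last factor defines a family of norm at most $\|e\|_*$.
\end{proof}

\begin{proposition}\label{P:key}
Let $v\in\cW\cap C^\infty(\Omega)\cap C(\overline\Omega)$, and assume that $f(x)=v(x,\phi(x))$ is Lipschitz on $Q_0$.

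{\rm(a)} The means $g_Q$ of $\partial_yv$ over $W(Q)$ satisfy
\[
 |g_{Q_0}|+\|Dg\|_*+\big\|\,D\av{\nabla f}-b|g|\,\big\|_*\le C\|v\|_\cW .
\]

{\rm(b)} If $f=0$, the fluxes $\gamma_Q=\Phi_Q(\nabla v)$ satisfy
\[
 |\gamma_{Q_0}|+\|D\gamma\|_*+\|b\gamma\|_*\le C\|v\|_\cW .
\]
\end{proposition}

\begin{proof}
Write $(g'_Q,g_Q)\in\R^d\times\R$ for the mean of $\nabla v$ over $W(Q)$. Clearly $|g_{Q_0}|\le C\|v\|_\cW$, and Lemma \ref{L:flux} bounds $Dg$ and $Dg'$. Below, $r,r',r''$ denote families of norm at most $C\|v\|_\cW$.

For $1\le i\le d$, let $V$ be the field with $x_i$-component $-\partial_yv$, $y$-component $\partial_iv$, and other components $0$. It is divergence free. Its upward flux through the graph of $\phi+t$ over $Q$ is $\int_Q\partial_i[v(x,\phi(x)+t)]\,dx$. This tends to $\int_Q\partial_if$ as $t\to0$, because $v(x,\phi(x)+t)\to f$ uniformly. The divergence theorem on $T(Q)\cap\{y>\phi+t\}$ thus gives $\av{\partial_if}_Q=\Phi_Q(V)$. By Lemma \ref{L:flux},
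\begin{equation}\label{E:tan}
 \av{\nabla f}_Q=g'_Q+g_Q\av{\nabla\phi}_Q+r_Q .
\end{equation}
Subtract this from the same identity for a child $Q'$. We find that $\av{\nabla f}_{Q'}-\av{\nabla f}_Q$ differs from $g_Q(\av{\nabla\phi}_{Q'}-\av{\nabla\phi}_Q)$ by at most $C(Dg'+Dg+Dr)_Q$. This proves (a).

If $f=0$, then (a) gives $\|bg\|_*\le C\|v\|_\cW$. By Lemma \ref{L:flux} and \eqref{E:tan},
\[
 \gamma_Q=g_Q-g'_Q\cdot\av{\nabla\phi}_Q+r'_Q=\big(1+|\av{\nabla\phi}_Q|^2\big)g_Q+r''_Q .
\]
Hence $|\gamma|\le C|g|+|r''|$ and $D\gamma\le C(Dg+b|g|+Dr'')$, which proves (b).
\end{proof}

\section{Necessity of the two conditions}\label{S:nec}

In this section we assume \eqref{E:wiso}. By Proposition \ref{P:red} and Lemma \ref{L:uniq}, the variational solution $w$ for a right-hand side in $C_0^\infty(\Omega)$ belongs to $\cW_0$, with $\|w\|_\cW\le C\|\Delta w\|_\cL$. By Proposition \ref{P:key}(b), its fluxes $\gamma_Q=\Phi_Q(\nabla w)$ in any chart satisfy
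\begin{equation}\label{E:gam}
 |\gamma_{Q_0}|+\|D\gamma\|_*+\|b\gamma\|_*\le C\|\Delta w\|_\cL .
\end{equation}

\subsection{The geometric condition}

\begin{proposition}\label{P:necT}
If \eqref{E:wiso} holds, then $\Tp$ holds in every chart.
\end{proposition}

\begin{proof}
Let $b^N$ equal $b$ on $\cD_0\cup\dots\cup\cD_N$ and $0$ elsewhere. Let $K_N<\infty$ be the norm of $a\mapsto b^NIa$ with respect to $\|\cdot\|_*$. By Lemma \ref{L:tree} it suffices to bound $K_N$ independently of $N$, and we may restrict to finitely supported $a$.

Choose $\theta_Q\in C_0^\infty(\operatorname{int}W(Q))$ with $\int\theta_Q=1$ and $|\theta_Q|\le C\ell(Q)^{-n}$. The function $F=\sum a_Q|Q|\theta_Q$ satisfies $\|F\|_\cL\le C\|a\|_*$. Let $w$ be the variational solution of $\Delta w=-F$.

The box $T(Q)$ is the union of $W(Q)$ and the boxes $T(Q')$, up to their boundaries. The fluxes through common faces cancel, and the flux of $\nabla w$ out of $W(Q)$ is $-a_Q|Q|$. Therefore
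\[
 \gamma_Q=-a_Q+2^{-d}\sum_{Q'}\gamma_{Q'} .
\]
It follows that $m=\gamma+a-Ia$ is a martingale, with $m_{Q_0}=\gamma_{Q_0}$ and $m_{Q'}-m_Q=\gamma_{Q'}-\gamma_Q-a_Q$. By \eqref{E:gam}, $|m_{Q_0}|+\|Dm\|_*\le C\|a\|_*$. Lemma \ref{L:mart} now gives $Ia=\gamma+a-r-I\tilde a$. Using \eqref{E:gam} again, we obtain
\[
 \|b^NIa\|_*\le\|b\gamma\|_*+C\|a\|_*+C\|r\|_*+K_N\|\tilde a\|_*\le\big(CM+CM^{-\kappa}K_N\big)\|a\|_* .
\]
Fix $M$ so that $CM^{-\kappa}\le\frac12$. Then $K_N\le2CM$ for all $N$.
\end{proof}

\subsection{The condition on harmonic measure}

\begin{proposition}\label{P:necH}
If \eqref{E:wiso} holds, then $\Hp$ holds.
\end{proposition}

\begin{proof}
Fix an atlas. Let $X\in\Lambda_j$ and $G=G(X,\cdot)$; all constants will be independent of $X$. In each chart, $h_Q=\omega^X(\Gamma_Q)/|Q|$ is a martingale. Let $H_k$ be the sum over the charts of $\|h^{(k)}\|_p$. Then $H_k$ is nondecreasing in $k$. Since $\omega^X$ is a probability measure, $H_k\le C2^{kd/p'}$.

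Let $M_0$ be a large integer, depending only on $\Omega$ and the atlas. If $k\ge j+M_0$ and $Y\in\Lambda_k$, then $|X-Y|\ge\delta(Y)$. Moreover $\Gamma\cap B(Y,4\delta(Y))$ is covered by a bounded number of sets $\Gamma_Q$, $Q\in\cD_k$, all from one chart. By (F1) and the interior gradient estimate, $|\nabla G(Y)|+G(Y)/\delta(Y)$ is at most $C$ times the sum of the corresponding $h_Q$. Each $Q$ occurs for a set of points $Y$ of volume at most $C2^{-kn}$. Hence
\[
 [G]_k\le CH_k\qquad(k\ge j+M_0).
\]

For $M\ge M_0$ put $w=\chi_{j+M,M}\,G$. Then $w\in H^1_0(\Omega)$ and $\Delta w\in C_0^\infty(\Omega)$, and \eqref{E:comm} gives
\[
 \|\Delta w\|_\cL\le CM^{-1/p'}H_{j+2M}.
\]
If $Q\in\cD_k$ with $k\ge j+3M$, then $w=G$ near $T(Q)$. So $\gamma_Q=h_Q$, by (F2) and the divergence theorem. From \eqref{E:burk} and \eqref{E:gam} we deduce, in each chart,
\[
 \|h^{(j+6M)}-h^{(j+3M)}\|_p\le CM^\tau\|D\gamma\|_*\le CM^{-\kappa}H_{j+3M} .
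\]
Thus $H_{j+6M}\le(1+CM^{-\kappa})H_{j+3M}$. We apply this with $M=M_0,2M_0,4M_0,\dots$ The product of the factors converges, so
\[
 \sup_kH_k\le CH_{j+3M_0}\le C2^{jd/p'}\le C\delta(X)^{-d/p'} .
\]
Letting $k\to\infty$, we obtain $\Hp$ from Fatou's lemma.
\end{proof}

\section{Sufficiency of the two conditions}\label{S:suf}

\subsection{Traces}

Let $f=\sum_{k\ge0}f_k$ be a smooth Littlewood--Paley decomposition on $\R^d$, and put $\lambda_k=2^k\|f_k\|_p$. Recall that $\|f\|_{B^1_{p,p}}=\|(\lambda_k)\|_{\ell^p}$, and that $\|f\|_{B^1_{p,p}}\le C(\|f\|_p+\|\nabla f\|_{B^0_{p,p}})$.

For $1<p<\infty$ the space $B^0_{p,p}(\R^d)$ is characterized by Haar coefficients \cite[Ch.~2]{Tr}. For a bounded function $u$ with support in $Q_0$ and mean zero, this says that $\|u\|_{B^0_{p,p}}\approx\|D\av u\|_*$.

\begin{lemma}\label{L:trace}
Assume $\Tp$ in a chart, and let $\eta\in C_0^\infty(Z\cap\{x\in(0,1)^d\})$. For $v\in\cW$, the trace $f(x)=(\eta v)(x,\phi(x))$, extended by $0$, satisfies $\|f\|_{B^1_{p,p}(\R^d)}\le C\|v\|_\cW$.
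\end{lemma}

\begin{proof}
By density we may assume $v\in C^\infty(\overline\Omega)$. Proposition \ref{P:key}(a), applied to $\eta v$, and Lemma \ref{L:tree} give
\[
 \|D\av{\nabla f}\|_*\le C\|v\|_\cW+\|bg\|_*\le C\|v\|_\cW .
\]
Also $\|f\|_p\le C\|v\|_{W^{1,p}}$. The facts recalled above conclude the proof.
\end{proof}

\subsection{Almost harmonic extensions}

The following construction does not use $\Tp$.

\begin{lemma}\label{L:ext}
Assume $\Hp$. Fix a chart, and let $f\in B^1_{p,p}(\R^d)$ be supported in $\overline{Q_0}$. For each $M\ge1$ there is $u\in\cW$, with trace $f$ on $\Gamma_{Q_0}$ and $0$ on the rest of $\Gamma$, such that
\[
 \|u\|_\cW\le CM\,\|f\|_{B^1_{p,p}},\qquad\|\Delta u\|_\cL\le CM^{-\kappa}\|f\|_{B^1_{p,p}} .
\]
\end{lemma}

\begin{proof}
\emph{1. A first extension.} Take $\zeta\in C_0^\infty(Z)$ equal to $1$ on $\overline{\Gamma_{Q_0}}$. Take a smooth $\theta$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. In $\Omega$ put
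\[
 v_k=\zeta\,f_k(x)\,\theta(2^k\rho).
\]
On $\Lambda_i$ we have $v_k=0$ if $k>i$, and $v_k=\zeta f_k$ if $k<i$. The vertical sections of $\Lambda_i\cap\operatorname{supp}\zeta$ have length at most $C2^{-i}$. Bernstein's inequality therefore gives
\begin{equation}\label{E:vk}
 |v_k|_i+|\nabla v_k|_i\le C\lambda_k,\qquad|\delta\nabla^2v_k|_i\le C2^{k-i}\lambda_k\qquad(k\le i).
\end{equation}
In particular $\|v_k\|_{W^{1,p}}\le C2^{-k/p}\lambda_k$. By Young's inequality for sequences, $\sum v_k$ converges in $\cW$ and has norm at most $C\|f\|_{B^1_{p,p}}$. Its trace is the required one.
\smallskip

\emph{2. Blocks of $M$ frequencies.} For $m\ge0$ let
\[
 J_m=\{k:\ mM\le k<(m+1)M\},\qquad V_m=\sum_{k\in J_m}v_k,\qquad\mu_m=\Big(\sum_{k\in J_m}\lambda_k^p\Big)^{1/p}.
\]
The Littlewood--Paley inequality and \eqref{E:l2lp} give
\[
 \Big\|\sum_{k\in J}f_k\Big\|_{W^{1,p}(\R^d)}\le CM^\tau\mu_m\qquad\text{for every }J\subset J_m .
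\]
Taking $J=J_m$, we see that the trace of the Lipschitz function $V_m$ has $W^{1,p}(\Gamma)$ norm at most $CM^\tau\mu_m$. Taking $J=J_m\cap\{k<i\}$, and using \eqref{E:vk} for the term $k=i$, we see that $|\nabla V_m|_i\le CM^\tau\mu_m$ for all $i$.

Let $U_m$ be the harmonic function with the same trace as $V_m$, and let $w_m=U_m-V_m$. By \eqref{E:reg} and \eqref{E:strip}, together with \eqref{E:vk} and interior estimates for $\nabla U_m$,
\begin{equation}\label{E:wm}
 \sup_i\big([w_m]_i+|\delta\nabla^2w_m|_i\big)\le CM^\tau\mu_m .
\end{equation}

\emph{3. Truncated correctors.} Let $\chi_m=\chi_{(m-1)M,M}-\chi_{(m+2)M,M}$. This function takes values in $[0,1]$. It equals $1$ on $\Lambda_i$ for $mM\le i<(m+2)M$, and it vanishes on $\Lambda_i$ unless $(m-1)M\le i<(m+3)M$. So at most four of the $\chi_m$ are nonzero on any layer. Define
\[
 u=\sum_m(V_m+\chi_mw_m).
\]
By \eqref{E:wm}, $\|\chi_mw_m\|_\cW\le CM^{\tau+1/p}\mu_m\le CM\mu_m$. By bounded overlap, $\sum\chi_mw_m$ converges in $\cW_0$. Hence $u$ has the stated trace and norm.

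Since $\Delta w_m=-\Delta V_m$, we have
\[
 \Delta u=\sum_m(1-\chi_m)\Delta V_m+\sum_m\big(\Delta(\chi_mw_m)-\chi_m\Delta w_m\big).
\]
For $k\in J_m$, the function $(1-\chi_m)\Delta v_k$ vanishes on $\Lambda_i$ unless $i>k+M$. By \eqref{E:vk} and Young's inequality, the first sum has $\cL$ norm at most $C2^{-M}\|f\|_{B^1_{p,p}}$. By \eqref{E:comm} and \eqref{E:wm}, the $m$-th term of the second sum has norm at most $CM^{\tau-1/p'}\mu_m=CM^{-\kappa}\mu_m$. These terms have bounded overlap, and the lemma follows.
\end{proof}

\subsection{Conclusion}

\begin{proposition}\label{P:suf}
If $\Hp$ holds and $\Tp$ holds in the charts of an atlas, then \eqref{E:wiso} holds.
\end{proposition}

\begin{proof}
Choose in each chart a function $\eta_l$ as in Lemma \ref{L:trace}, with $\sum_l\eta_l=1$ on $\Gamma$. Let $F\in\cL$. By Lemma \ref{L:dict} there is $v\in\cW$ with $\Delta v=F$ and $\|v\|_\cW\le C\|F\|_\cL$. By Lemma \ref{L:trace} we can apply Lemma \ref{L:ext} to the trace of each $\eta_lv$, which gives functions $u_l$. Then $w=v-\sum_lu_l$ belongs to $\cW_0$, and
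\[
 \|w\|_\cW\le CM\|F\|_\cL,\qquad\|F-\Delta w\|_\cL\le CM^{-\kappa}\|F\|_\cL .
\]
Fix $M$ with $CM^{-\kappa}\le\frac12$ and repeat the construction for $F-\Delta w$, and so on. The resulting series converges in $\cW_0$ to a solution.
\end{proof}

\section{Proofs of the main results}\label{S:end}

\subsection{Proof of Theorems \ref{T:2} and \ref{T:p}}

By Proposition \ref{P:red}, condition (i) of Theorem \ref{T:p} is equivalent to \eqref{E:wiso}. It implies (ii) by Propositions \ref{P:necT} and \ref{P:necH}. Clearly (ii) implies (iii), and (iii) implies (i) by Proposition \ref{P:suf}. The density of the range is part of Proposition \ref{P:red}.

For $p=2$, condition $\Hp$ holds by (F3), and $\Tp$ is \eqref{E:T2}. Since the operator is injective with dense range, it has closed range exactly when it is an isomorphism. This gives Theorem \ref{T:2}. \qed

\begin{remark}
The equivalence of (i)--(iii) in Theorem \ref{T:p} also holds in the Bessel potential scale $H^{s,p}$ used in \cite{JK95}. In either scale, the operator is an isomorphism exactly when every trace is the trace of a unique harmonic function in the space. The traces of $H^{s,p}$ and $W^{s,p}$ on $\Gamma$ coincide \cite[Ch.~VI--VII]{JW}, and the two spaces contain the same harmonic functions \cite[Thms.~4.1, 4.2]{JK95}.
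\end{remark}

\subsection{A class of domains with corners}

\begin{proof}[Proof of Proposition \ref{P:BV}]
Let $\mu=|\nabla^2\phi|$. Since $b$ is bounded, the Poincar\'e inequality in $BV$ gives $b_Q^p|Q|\le Cb_Q|Q|\le C\ell(Q)\mu(Q)$. By H\"older's inequality,
\[
 |(Ia)_Q|^p\le C\sum_{R\supseteq Q}|a_R|^p\big(\ell(R)/\ell(Q)\big)^{1/2}.
\]
Summing first over $Q\subset R$, we get $\|b\,Ia\|_*^p\le C\sum_R|a_R|^p\ell(R)\mu(R)\le C\|a\|_*^p$. So Lemma \ref{L:tree} applies.

The hypothesis is clear if $\phi$ is piecewise affine. If $\phi$ is convex, then $\mu\le C\Delta\phi$. Testing $\Delta\phi$ with a cut-off function and using the bound on $\nabla\phi$ gives $\mu(Q)\le C\ell(Q)^{d-1}$.
\end{proof}

\subsection{The class of $C^{1,\varpi}$ domains}

\begin{proof}[Proof of Theorem \ref{T:mod}]
All $C^1$ domains satisfy $\Hp$, so only $\Tp$ is in question.
\smallskip

\emph{Assume \eqref{E:mod}.} Let $N\ge1$ be a power of $2$, and let $\cD^N=\cD_N\cup\dots\cup\cD_{2N-1}$. For $R\in\cD^N$, the oscillation of $\nabla\phi$ on $R$ is at most $CN^{-\beta}$. Hence $b_Q\le CN^{-\beta}$ for $Q\subset R$ and, by orthogonality, $\sum_{Q\subset R}b_Q^2|Q|\le CN^{-2\beta}|R|$. It follows that
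\[
 \sum_{Q\subset R,\ Q\in\cD^N}b_Q^p|Q|\le CN^{1-p}|R| .
\]
For $p\ge2$ this uses $b_Q^p\le CN^{-(p-2)\beta}b_Q^2$ and $p\beta=p-1$. For $p<2$ it uses $\beta=\frac12$ and H\"older's inequality, the total volume of the cubes $Q$ being at most $N|R|$. By summation the bound extends to all $R\in\cD$.

For $Q\in\cD^N$, the number $|(Ia)_Q|$ is at most the mean over $Q$ of $\sum_{k<2N}|a^{(k)}|$. The Carleson embedding theorem thus gives
\[
 \sum_{Q\in\cD^N}b_Q^p|(Ia)_Q|^p|Q|\le CN\Big(\frac1N\sum_{k<2N}\|a^{(k)}\|_p\Big)^p .
\]
By Hardy's inequality for sequences, the sum of the right sides over $N=1,2,4,\dots$ is at most $C\|a\|_*^p$. The remaining cube $Q_0$ contributes at most $C|a_{Q_0}|^p$. This proves \eqref{E:hardy}, and hence $\Tp$.
\smallskip

\emph{Assume that \eqref{E:mod} fails.} By monotonicity, $N^\beta\varpi(2^{-3N})$ is unbounded for $N\in\mathbb N$. Let $\cX=C^{1,\varpi}(\R^d)$ be the Banach space of bounded functions whose gradient is bounded and has modulus of continuity $O(\varpi)$. On $\cX$ consider the continuous seminorms
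\[
 S_N(\phi)=N^{1/p'}\Big(\sum_{N\le k<2N}\|b^{(k)}\|_p^p\Big)^{1/p}.
\]
Test \eqref{E:hardy} with $a=1$ on $\cD_0\cup\dots\cup\cD_{N-1}$ and $a=0$ elsewhere. This shows that $\Tp$ implies $\sup_NS_N(\phi)<\infty$. We claim that the $S_N$ are not uniformly bounded on the unit ball of $\cX$.

Let $r_k$ be the Rademacher function on $\R$, equal to $1$ and $-1$ on the two halves of each dyadic interval of length $2^{-k}$. If $p\ge2$, let $\psi_N=r_N$. If $p<2$, let $\psi_N$ be $N^{-1/2}$ times the sum $r_N+\dots+r_{2N-1}$, stopped as soon as a partial sum exceeds $2\sqrt N$ in modulus. By Kolmogorov's inequality, stopping occurs on at most a quarter of $[0,1)$.

In both cases $\psi_N$ is $1$-periodic with mean zero, satisfies $|\psi_N|\le3$, and is constant on dyadic intervals of length $2^{-2N}$. Consider the function $\int_0^{x_1}\psi_N$ of $x\in\R^d$. If $p\ge2$, it has $b=1$ on $\cD_N$. If $p<2$, it has $b=N^{-1/2}$ on at least three quarters of each $\cD_k$, $N\le k<2N$. In both cases its value of $S_N$ is at least $cN^\beta$.

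Let $\tilde\psi_N$ be the mollification of $\psi_N$ at scale $\varepsilon=2^{-3N}$. Its means over dyadic intervals of length at least $2^{-2N}$ differ from those of $\psi_N$ by $O(2^{-N})$. So, for large $N$,
\[
 \phi_N(x)=\varpi(\varepsilon)\int_0^{x_1}\tilde\psi_N\qquad\text{satisfies}\qquad S_N(\phi_N)\ge cN^\beta\varpi(2^{-3N}).
\]
The modulus of continuity of $\nabla\phi_N$ is at most $C\varpi(\varepsilon)\min(1,t/\varepsilon)$, and this is at most $C\varpi(t)$ by concavity. Hence $(\phi_N)$ is bounded in $\cX$, and the claim follows.

By the Banach--Steinhaus theorem, $\sup_NS_N(\phi)=\infty$ on a residual subset of $\cX$. Every $\phi$ in this subset violates $\Tp$. By Theorem \ref{T:p}, the range of $\Dp$ is not closed on any bounded $C^1$ domain with chart function $\phi$. There are such domains of class $C^{1,\varpi}$: cut $\phi$ off outside $[-1,2]^d$ and close the graph smoothly, away from $Z$.
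\end{proof}

\end{document}
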